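\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
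\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}

\title{Rational Frames and the Schur--Horn Theorem over $\bbQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Schur--Horn theorem over the rational numbers, with weak approximation, for strictly majorized diagonals of large symmetric matrices whose fifth largest and fifth smallest eigenvalues differ. The number five is optimal. As a consequence, rational frames are dense among the unit norm tight frames of $n$ vectors in $\bbR^k$ for all but finitely many pairs with $5\le k\le n-5$. The proof combines the geometry of Stiefel manifolds with the circle method.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{frame} of $n$ vectors in $\bbR^k$ is a $k\times n$ matrix $A$ of rank $k$. Its \emph{frame operator} is $S=AA^T$, and the squared norms of its columns form the diagonal of the Gram matrix $A^TA$. The frames with $S=\id_k$ are the real points of the Stiefel manifold $\St(k,n)$. Those with $S=\frac nk\id_k$ and all norms equal to one are the \emph{unit norm tight frames}.

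Spaces of frames are cut out by quadrics, and they have been studied extensively as algebraic varieties. Cahill, Mixon and Strawn \cite{CMS} proved connectedness and irreducibility theorems for unit norm tight frames. Brysiewicz and Gesmundo \cite{BG} determined the degree of $\St(k,n)$ and pointed out how much less is known about the other spaces of frames. The contrast is just as strong in arithmetic. The rational points of $\St(k,n)$ are described by the Cayley transform. Once the norms are prescribed there is no transitive group, and the general parametrizations \cite{CFMPS,ORS} extract roots. Casazza, Lynch, Tremain and Woodland \cite{CLTW} asked when an equal norm tight frame can have rational, or equivalently integer, entries. They constructed several infinite families, found that there are none for $k=2$ and $n$ odd or for $(k,n)=(3,5)$, and asked whether odd $n$ is an obstruction of a fundamental kind.

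Over $\bbR$, the existence of frames with given frame operator and norms is decided by the Schur--Horn theorem \cite{Horn}. Let $G$ be a real symmetric $n\times n$ matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, and let $c\in\bbR^n$ satisfy $\sum c_i=\tr G$. Write $G_g=g^TGg$ and
\[
X=X(G,c)=\{g\in\SO(n):\diag G_g=c\}.
\]
The theorem says that $X(\bbR)\neq\emptyset$ if and only if, for $0<j<n$, every sum of $j$ entries of $c$ is at most $\lambda_1+\dots+\lambda_j$. We call $c$ \emph{strictly majorized} by $\lambda$ if all these inequalities are strict. Let $X^\circ\subseteq X$ be the open subset where $G_g$ is \emph{connected}, meaning that no reordering of the indices makes it block diagonal. Finally, set $k(G)=\min_{t}\rk(G-t\,\id_n)$.

\begin{theorem}\label{thm: main}
Let $G\in\Sym_n(\bbQ)$ and $c\in\bbQ^n$ satisfy $\sum c_i=\tr G$. Assume that
\[
\lambda_5>\lambda_{n-4}\qquad\text{and}\qquad n\ge\min\{50\,k(G),\,10^7\}.
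\]
\begin{itemize}
\item For every prime $p$, the set $X^\circ(\bbQ_p)$ is nonempty.
\item If $c$ is strictly majorized by $\lambda$, then $c=\diag(g^TGg)$ for a rational orthogonal matrix $g$. Moreover, for every finite set $\Sigma$ of primes,
\[
X^\circ(\bbQ)\quad\text{is dense in}\quad X(\bbR)\times\prod_{p\in\Sigma}X^\circ(\bbQ_p).
\]
\end{itemize}
\end{theorem}

The eigenvalues of $G$ need not be rational. The hypothesis $\lambda_5>\lambda_{n-4}$ cannot be weakened to $\lambda_4>\lambda_{n-3}$, however large $n$ is, and strictness cannot be dropped; see Section \ref{section: sharp}.

\begin{corollary}\label{cor: frames}
Let $5\le k\le n-5$ and $n\ge\min\{50k,10^7\}$. Let $S\in\Sym_k(\bbQ)$ be positive definite, and let $c\in\bbQ^n$ be strictly majorized by the spectrum of $S$ padded with zeros. Then rational frames with frame operator $S$ and squared norms $c$ exist, and they are dense among the real ones.

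In particular, every unit norm tight frame of $n$ vectors in $\bbR^k$ is a limit of rational unit norm tight frames, and there are equal norm tight integer frames in which any $k$ vectors are linearly independent.
\end{corollary}

Thus, in this range, neither the parity of $n$ nor any other arithmetic condition is an obstruction.

The general theorems on systems of $R$ quadrics require every form in the pencil to have large rank. Birch \cite{Birch} needs rank of order $R^2$, and Rydin Myerson \cite{RM} needs rank greater than $8R$. Kim and Yeon \cite{KY} recently treated smooth complete intersections in at least $4R+1$ variables. These statements do not apply here, for two reasons. First, a norm condition involves only $k$ of the $kn$ variables. Second, and more seriously, $X$ is defined by about $n^2/2$ quadrics in $n^2$ variables, so even square root cancellation would be insufficient. We overcome the second difficulty by sweeping out $X$ with reflections in subspaces of bounded dimension, which leads to systems of about $n$ quadrics in $64n$ variables.

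\section{Preliminaries}

A zero of a system of polynomials is \emph{smooth} if their differentials are linearly independent there. We use two standard facts over $\bbQ_v=\bbR$ or $\bbQ_p$. If $Z'$ is a Zariski dense open subset of a smooth variety $Z$, then $Z'(\bbQ_v)$ is dense in $Z(\bbQ_v)$. Consequently, by the Cayley transform, the special orthogonal group of a nondegenerate rational quadratic form satisfies \emph{weak approximation}: its rational points are dense in any finite product of its sets of local points.

\subsection{Smooth points of $X$}

\begin{lemma}\label{lemma: smooth}
The functions $(G_g)_{ii}$, for $i<n$, have independent differentials at $g\in\SO(n)$ if and only if $G_g$ is connected. In particular, $X^\circ$ is smooth of codimension $n-1$ in $\SO(n)$.
\end{lemma}
\begin{proof}
Let $D=\diag(\alpha)$ with $\alpha_n=0$. The derivative of $\tr(DG_g)$ in the direction $gZ$, with $Z$ skew-symmetric, is $\tr([D,G_g]Z)$. It vanishes for all $Z$ if and only if $(\alpha_i-\alpha_j)(G_g)_{ij}=0$ for all $i,j$.
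\end{proof}

\begin{lemma}\label{lemma: real}
If $c$ is strictly majorized by $\lambda$, then $X^\circ(\bbR)$ is nonempty and dense in $X(\bbR)$.
\end{lemma}
\begin{proof}
By Horn's theorem, $X(\bbR)\ne\emptyset$. Let $g\in X(\bbR)$, and suppose $H=G_g$ has several connected blocks. It suffices to merge two of them by an arbitrarily small perturbation within $X(\bbR)$.

If, for every two blocks, the spectrum of one lay weakly above that of the other, then some block would carry the largest eigenvalues of $G$. Its trace would violate strictness. So there are blocks $I,J$ such that $\mu-\mu'$ takes both signs as $\mu$ and $\mu'$ range over their respective eigenvalues.

Work near the identity of $\SO(I\cup J)$. Let $\calN$ be the set of $h$ such that $(H_h)_{ii}-c_i$ is constant on $I$ and constant on $J$. By Lemma \ref{lemma: smooth}, these conditions are independent already on $\SO(I)\times\SO(J)$, so $\calN$ is a manifold. Put $\tau(h)=\sum_{i\in I}((H_h)_{ii}-c_i)$. The identity is a critical point of $\tau$, and $gh\in X$ whenever $h\in\calN$ and $\tau(h)=0$.

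A rotation by $\theta$ in the plane of eigenvectors for $\mu$ and $\mu'$ has $\tau=(\mu'-\mu)\sin^2\theta$. Right multiplication by an element of $\SO(I)\times\SO(J)$, depending smoothly on $\theta$, moves it into $\calN$ without changing $\tau$. Hence the Hessian of $\tau|_\calN$ is indefinite, and it has an isotropic vector outside its kernel. In local coordinates $x$ on $\calN$, apply the implicit function theorem to $\varepsilon^{-2}\tau(\varepsilon x)$ at this vector. We obtain zeros of $\tau|_\calN$ with nonzero differential arbitrarily near the identity. At such a zero, the block $I\cup J$ is connected by Lemma \ref{lemma: smooth}.
\end{proof}

\subsection{Quadrics over $p$-adic fields}

By a theorem of Leep \cite{Leep}, any $s$ quadratic forms over $\bbQ_p$ in more than $2s(s+1)$ variables have a nontrivial common zero. In the next lemma, cones and linear combinations are taken over the algebraic closure.

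\begin{lemma}\label{lemma: padic}
Let $K=\bbQ_p$.
\begin{itemize}
\item[(a)] If the top-degree parts of polynomials $f_i$ have a smooth common zero $x\in K^M$, then the $f_i$ have smooth common zeros $x'/\varepsilon$, with $\varepsilon\in K^*$ and $x'$ arbitrarily close to $x$.
\item[(b)] Let $q_1,\dots,q_s$ be quadratic forms on $K^M$ whose nontrivial combinations have rank at least $r$. Let $L\subseteq K^M$ be a subspace of codimension $t$, and let $C$ be a closed cone of codimension at least $r$. If $r>2s^2+3s+2t$, then the forms $q_i|_L$ have a smooth common zero in $L\setminus C$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), apply the implicit function theorem to $\varepsilon^{\deg f_i}f_i(x'/\varepsilon)$ at $\varepsilon=0$.

For (b), the cone in $L$ where the differentials of the $q_i|_L$ are dependent has dimension at most $(s-1)+(M-r)+t$. Both this cone and $C\cap L$ have codimension greater than $2s(s+1)$ in $L$. A general $K$-subspace of $L$ of dimension $2s(s+1)+1$ meets them only at the origin. Apply Leep's theorem on this subspace.
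\end{proof}

\subsection{Outline of the Proof of the Main Theorem}

Section \ref{section: circle} proves a local-global principle for systems of quadrics whose pencil may contain forms of small rank, provided there are few of them.

The argument then splits into two ranges. In Section \ref{section: small}, $k(G)$ is small compared with $n$, and the principle applies directly to the equations of a space of frames. In Section \ref{section: large}, $k(G)$ is large. There we write $g=hs_Y$, where $s_Y$ is the reflection in the row space of a point $Y\in\St(64,n)$. We choose $h$ rational and solve for $Y$. In both ranges we construct smooth points over every $\bbQ_p$.

\section{Rational points on stable systems of quadrics}\label{section: circle}

\begin{definition}
A linear space $P$ of quadratic forms on $\bbR^M$ is \emph{$\sigma$-stable} if
\[
\dim\{Q\in P: Q|_U=0\}\le\sigma\codim U\qquad\text{for every subspace }U\subseteq\bbR^M.
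\]
\end{definition}

\begin{theorem}\label{thm: circle}
Let $f=(f_1,\dots,f_R)$ be quadratic polynomials over $\bbQ$ in $M$ variables. Suppose their quadratic parts are linearly independent and span a $\sigma$-stable real space, with $\sigma<1/4$. Suppose also that $f$ has a smooth zero $\xi_v$ over every completion $\bbQ_v$. Then any finitely many of the $\xi_v$ can be simultaneously approximated by a rational zero of $f$.
\end{theorem}

This theorem is a tool, and we claim no novelty for the method. The height function on lattices used below is modelled on that of Eskin, Margulis and Mozes \cite{EMM}; such functions were applied to theta series in \cite{BGHM}. The major arcs are treated as in \cite{Birch}.

Clear denominators in $f$. For $\alpha\in\bbR^R$, let $Q_\alpha$ be the Hessian matrix of $\alpha\cdot f$. Write $\mu_j(B)$ for the eigenvalues of a real symmetric matrix $B$, ordered by increasing absolute value.

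\subsection{A sublevel estimate}

\begin{lemma}\label{lemma: sublevel}
Uniformly for $\Lambda\ge2$ and $B\in\Sym_M(\bbR)$,
\[
\int_{[-1,1]^R}\prod_{j=1}^M\min\bigl\{\Lambda^2,\,1+\Lambda^2|\mu_j(B+Q_\gamma)|\bigr\}^{-\sigma}d\gamma\ll\Lambda^{-2R}(\log\Lambda)^M.
\]
\end{lemma}
\begin{proof}
Fix $\Lambda^{-2}\le T_1\le\dots\le T_M\le1$. Let $\Omega$ be the set of $\gamma\in[-1,1]^R$ such that $\mu_j=\mu_j(B+Q_\gamma)$ satisfies $|\mu_j|\le T_j$ whenever $T_j<1$. By dyadic decomposition, it suffices to prove
\begin{equation}\label{eq: omega}
\vol\Omega\ll\Lambda^{-2R}\prod_j(\Lambda^2T_j)^\sigma.
\end{equation}

Call a set $\calS$ of $R$ pairs $(i,j)$ with $i\le j$ \emph{admissible} if, for each $0\le t\le M$, at most $\sigma(M-t)$ of its pairs have $j>t$. For an orthonormal basis $u_1,\dots,u_M$, consider the one-forms $\eta_{ij}=u_i^TQ_{d\gamma}u_j$ on $\bbR^R$. By stability, those with $i\le j\le t$ span a space of dimension at least $R-\sigma(M-t)$. Selecting a basis greedily, in order of increasing $j$, therefore gives an admissible set. By compactness of the orthogonal group,
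\begin{equation}\label{eq: wedge}
|d\gamma_1\wedge\dots\wedge d\gamma_R|\ll\sum_{\calS\text{ admissible}}\Bigl|\bigwedge_{(i,j)\in\calS}\eta_{ij}\Bigr|,
\end{equation}
uniformly in the basis.

Now take the $u_j$ to be eigenvectors of $B+Q_\gamma$ for the $\mu_j$, chosen as semialgebraic functions of $(B,\gamma)$. For fixed $B$, the $u_j$ and $\mu_j$ are smooth in $\gamma$ outside a closed null set. Differentiating the eigenvector equation gives
\[
\eta_{ij}=\delta_{ij}\,d\mu_j+(\mu_j-\mu_i)\,u_i^Tdu_j .
\]
It follows that on $\Omega$ each $\eta_{ij}/T_j$, for $i\le j$, is a combination with bounded coefficients of differentials of functions bounded by $1$. These functions are $\mu_j/T_j$ and the coordinates of $u_j$ if $T_j<1$, and the coordinates of $\gamma$ if $T_j=1$.

Any $R$ of these functions define a map $\Omega\to[-1,1]^R$ which belongs to a fixed semialgebraic family. The number of isolated points in its fibers is thus uniformly bounded \cite[Ch.~9]{BCR}. By the area formula, its absolute Jacobian has integral $O(1)$. So \eqref{eq: wedge} yields
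\[
\vol\Omega\ll\sum_\calS\prod_{(i,j)\in\calS}T_j=\Lambda^{-2R}\sum_\calS\prod_{(i,j)\in\calS}\Lambda^2T_j .
\]
The numbers $\log(\Lambda^2T_j)$ are nonnegative and nondecreasing. Partial summation and admissibility now give \eqref{eq: omega}.
\end{proof}

\subsection{A mean value}
Let $\|\cdot\|$ denote the sup-distance to the nearest integer vector, and set
\[
\nu_N(\alpha)=N^{-M}\#\{x\in\bbZ^M:|x|_\infty\le N,\ \|Q_\alpha x\|\le1/N\}.
\]

\begin{proposition}\label{prop: mean}
For every $\varepsilon>0$, we have $\int_{[0,1]^R}\nu_N(\alpha)^{2\sigma}d\alpha\ll_\varepsilon N^{-2R+\varepsilon}$.
\end{proposition}
\begin{proof}
Define symplectic maps of $\bbR^M\oplus\bbR^M$ by $a_N(x,y)=(x/N,Ny)$ and $u_\alpha(x,y)=(x,y+Q_\alpha x)$. The lattice $\Gamma_{N,\alpha}=a_Nu_\alpha\bbZ^{2M}$ depends only on $\alpha$ modulo $\bbZ^R$. It has $\asymp N^M\nu_N(\alpha)$ points in $[-1,1]^{2M}$, and
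\begin{equation}\label{eq: flow}
a_\Lambda u_\gamma\Gamma_{N,\alpha}=\Gamma_{\Lambda N,\,\alpha+\gamma/N^2}.
\end{equation}

Fix $\Lambda\ge2$. Choose $\tau\in(0,1)$ so that, for all $\gamma\in[-1,1]^R$, the map $(a_\Lambda u_\gamma)^{-1}$ sends vectors of length at most $\tau$ to vectors of length at most $1/2$. For a lattice $\Gamma$ with successive minima $r_j$, put
\[
\phi(\Gamma)=\max_{\Delta\subseteq\Gamma}\frac{\tau^{\rk\Delta}}{\covol\Delta}\asymp\prod_j\max\{1,\tau/r_j\}.
\]
The maximum is over all subgroups, including $0$. The comparison is Minkowski's second theorem, and its constants depend only on $M$.

Let $\Gamma=\Gamma_{N,\alpha}$. The symplectic form is integral on $\Gamma$, so its vectors of length at most $1/2$ lie in a Lagrangian subspace $L$. Up to a constant, $\phi(a_\Lambda u_\gamma\Gamma)$ is attained on a subgroup generated by vectors of length at most $\tau$. The preimage of this subgroup lies in $L$. Hence
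\[
\phi(a_\Lambda u_\gamma\Gamma)\ll\phi(\Gamma)\,\Psi(L,\gamma),
\]
where $\Psi(L,\gamma)$ is the product of $\max\{1,1/s\}$ over the singular values $s$ of $a_\Lambda u_\gamma|_L$.

Suppose $L$ is the graph of a symmetric matrix $B$. Then $u_\gamma L$ is the graph of $B+Q_\gamma$. On this graph, $a_\Lambda$ has squared singular values $(\Lambda^{-2}+\Lambda^2\mu_j^2)/(1+\mu_j^2)$, where $\mu_j=\mu_j(B+Q_\gamma)$. Since $u_\gamma^{\pm1}$ is bounded,
\[
\Psi(L,\gamma)\ll\prod_j\frac{\Lambda}{\min\{\Lambda,1+\Lambda^2|\mu_j|\}}\le\Lambda^M\prod_j\min\{\Lambda^2,1+\Lambda^2|\mu_j|\}^{-1/2}.
\]
Lemma \ref{lemma: sublevel} gives $\int_{[-1,1]^R}\Psi(L,\gamma)^{2\sigma}d\gamma\ll\Lambda^{2\sigma M-2R}(\log\Lambda)^M$. Graphs are dense among Lagrangians and $\Psi$ is continuous, so this holds for every $L$.

Put $I(N)=\int_{[0,1]^R}\phi(\Gamma_{N,\alpha})^{2\sigma}d\alpha$. By \eqref{eq: flow} and translation invariance,
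\[
I(\Lambda N)\le C(\log\Lambda)^M\Lambda^{2\sigma M-2R}I(N),
\]
with $C$ independent of $\Lambda$ and $N$. Choose $\Lambda$ with $C(\log\Lambda)^M\le\Lambda^\varepsilon$. Since $I$ is bounded on $[1,\Lambda]$, iteration gives $I(N)\ll_\varepsilon N^{2\sigma M-2R+\varepsilon}$. Finally, $N^M\nu_N(\alpha)\ll_\tau\phi(\Gamma_{N,\alpha})$.
\end{proof}

\subsection{Counting solutions}

\begin{proof}[Proof of Theorem \ref{thm: circle}]
Write $e(x)=e^{2\pi ix}$. Sums over $a$ run over the vectors in $(\bbZ/q)^R$ with $\gcd(a,q)=1$.

\underline{Complete sums.} Put $\kappa(a/q)=q^{-M}\#\{x\bmod q:Q_ax\equiv0\}$. By differencing, the average of $e(P(x)/q)$ over $x\bmod q$ has modulus at most $\kappa(a/q)^{1/2}$, for every integral quadratic polynomial $P$ with Hessian $Q_a$. Since the quadratic parts are independent, the greatest common divisor of $q$ and the entries of $Q_a$ is bounded. Hence $\kappa(a/q)\ll1/q$.

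If $q\le N$ and $|\alpha-a/q|\le c_0N^{-2}$, with $c_0$ a small constant, then $\nu_N(\alpha)\ge\kappa(a/q)$. These neighborhoods are disjoint, so Proposition \ref{prop: mean} gives $\sum_{q\le N}\sum_a\kappa(a/q)^{2\sigma}\ll N^\varepsilon$. Summing dyadically and using $2\sigma<1/2$, we get
\begin{equation}\label{eq: series}
\sum_q\sum_a\kappa(a/q)^{1/2}<\infty .
\end{equation}
Choose $p_0$ so that the terms with $q>p_0$ contribute less than $1/2$.

\underline{The exponential sum.} Let $\Sigma$ be a finite set of primes containing the prescribed ones and all $p\le p_0$. Replacing $f(x)$ by $d^2f(x/d)$ for a suitable integer $d$ leaves the quadratic parts unchanged, so we may assume $\xi_p\in\bbZ_p^M$ for $p\in\Sigma$. Fix $\ell\ge1$, put $m=\prod_{p\in\Sigma}p^\ell$, and choose $b\in\bbZ^M$ with $b\equiv\xi_p\bmod p^\ell$ for $p\in\Sigma$. Let $w\ge0$ be a smooth function with $w(\xi_\infty)>0$, supported in a small neighborhood of $\xi_\infty$ on which $f$ is a submersion. For $N\equiv1\bmod m$, set $f_N(x)=N^2f(x/N)$ and
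\[
F(\alpha)=\sum_{x\equiv b\bmod m}w(x/N)\,e(\alpha\cdot f_N(x)).
\]
It suffices to prove that $\int_{[0,1]^R}F>0$ for large $N$, because $x/N$ is then the required zero for some $x$.

\underline{Minor arcs.} Detect the congruence by additive characters, which only adds a linear phase. Differencing and Poisson summation then give
\[
|F(\alpha)|^2\ll N^M\sum_{|x|\ll N}\sum_{y\in\bbZ^M}(1+N|Q_\alpha x+y|)^{-M-1}\ll N^{2M}\nu_N(\alpha).
\]
The last step uses that every unit cube contains $O(N^M\nu_N(\alpha))$ points of $\Gamma_{N,\alpha}$. Fix a small $\delta>0$. By Proposition \ref{prop: mean}, the integral of $|F|$ over the set where $\nu_N\le N^{-\delta}$ is
\[
\ll N^{M-\delta(1/2-2\sigma)-2R+\varepsilon}=o(N^{M-2R}).
\]

Suppose $\nu_N(\alpha)>N^{-\delta}$, and let $\theta$ be an entry of $Q_\alpha$. Taking differences along a line parallel to a coordinate axis, we find $\gg N^{1-\delta}$ integers $|t|\le2N$ with $\|t\theta\|\le2/N$. Two of them differ by a positive $q\ll N^\delta$, so $\omega=\|q\theta\|\le4/N$. Some class modulo $q$ contains $\gg N^{1-2\delta}$ of them, while each class contains $O(1+1/(N\omega))$. Thus $\omega\ll N^{2\delta-2}$. The coordinates of $\alpha$ are fixed rational combinations of the entries of $Q_\alpha$. Therefore $\alpha$ lies in a major arc
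\[
|\alpha-a/q|\le T/N^2,\qquad q\le T=N^{C\delta},
\]
where $C$ is independent of $\delta$ and $N$. Choose $\delta$ so that $T^{2R+4}\le N$.

\underline{Major arcs.} These arcs are disjoint. Splitting $x$ into classes modulo $qm$ gives
\[
F(a/q+\theta/N^2)=(N/m)^M\,S_N(a/q)\,J(\theta)+O(N^{M-1}T^2).
\]
Here $S_N(a/q)$ is the average of $e(a\cdot f_N(x)/q)$ over $x\equiv b\bmod m$, and $J(\theta)=\int w(x)e(\theta\cdot f(x))\,dx$. The errors contribute $O(N^{M-2R-1}T^{2R+3})=o(N^{M-2R})$.

Differencing gives $|J(\theta)|^2\ll\Pi(\theta)^{-1}$, where $\Pi(\theta)=\prod_j(1+|\mu_j(Q_\theta)|)\gg|\theta|$. By Lemma \ref{lemma: sublevel} with $B=0$, the integral of $\Pi^{-\sigma}$ over $|\theta|\le\Lambda^2$ is $O((\log\Lambda)^M)$. So $J$ is integrable. By Fourier inversion, $\int J$ is the density at $0$ of the pushforward of $w\,dx$ under $f$, and it is positive.

Differencing also gives $S_N(a/q)\ll_m\kappa(a/q)^{1/2}$. By \eqref{eq: series}, the series $\sum_q\sum_aS_N(a/q)$ converges absolutely, uniformly in $N$, and it is the product of the usual local densities. The primes outside $\Sigma$ together contribute the subsum over $\gcd(q,m)=1$, which is at least $1/2$ by the choice of $p_0$. The factor at $p\in\Sigma$ is
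\[
\lim_{j\to\infty}p^{jR+\ell M}\vol\{x\in\xi_p+p^\ell\bbZ_p^M:f_N(x)\equiv0\bmod p^j\}.
\]
The substitution $x\mapsto Nx$ shows that it is independent of $N$. It is positive because $\xi_p$ is a smooth zero. We conclude that $\int F\gg N^{M-2R}$.
\end{proof}

\section{Rational points of $X$ for $n\ge50\,k(G)$}\label{section: small}

In this section and the next, $G$ and $c$ are rational, $\sum c_i=\tr G$, and $k=k(G)$.

\begin{theorem}\label{thm: small}
Suppose $\lambda_5>\lambda_{n-4}$ and $n\ge50k$. Then $X^\circ(\bbQ_p)\ne\emptyset$ for all $p$. If $X^\circ(\bbR)\ne\emptyset$, then $X^\circ$ satisfies weak approximation.
\end{theorem}
\begin{proof}
The matrix $G$ has an eigenvalue of multiplicity $n-k>n/2$, which is necessarily rational. Subtracting it from $G$ and from the $c_i$, we may write $G=A_0^TEA_0$, where $A_0\in\Mat_{k\times n}(\bbQ)$ has rank $k$ and $E\in\Sym_k(\bbQ)$ is nondegenerate. Since $\lambda_5>\lambda_{n-4}$, the matrix $E$ has five eigenvalues of the same sign.

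Put $S=A_0A_0^T$. For a matrix $A$ with columns $v_i$, consider the system
\begin{equation}\label{eq: frame system}
AA^T=S,\qquad v_i^TEv_i=c_i\quad(i<n).
\end{equation}
The map $g\mapsto A_0g$ from $\SO(n)$ to the Stiefel variety $\{AA^T=S\}$ is smooth. By Lemma \ref{lemma: smooth}, $X^\circ$ is the preimage of the set of smooth zeros of \eqref{eq: frame system}. By Witt's theorem, the map is surjective on points over $\bbQ$ and over each $\bbQ_v$. Its fibers over rational points are isomorphic to a special orthogonal group, so they satisfy weak approximation. It is therefore enough to verify, for \eqref{eq: frame system}, the stability and $p$-adic hypotheses of Theorem \ref{thm: circle}.

\underline{Stability.} The combinations of the quadratic parts are the forms
\[
\sum_{i=1}^n v_i^T(\beta+\alpha_iE)v_i,\qquad\beta\in\Sym_k(\bbR),\quad\alpha_n=0.
\]
Such a form vanishes only if $\beta=0$ and $\alpha=0$. Let $V$ be the space of those which vanish on a subspace of codimension $\rho$, and map $V$ to $\Sym_k(\bbR)/\bbR E$ by $\beta$.

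The kernel consists of forms $\sum\alpha_i'v_i^TEv_i$. If it has dimension $j$, it contains a form with $j$ of the $\alpha'_i$ equal to $1$. This form is definite on a subspace of dimension $5j$, so $j\le\rho/5$.

Every form in $V$ has rank at most $2\rho$, so one of its blocks $\beta+\alpha_iE$ has rank at most $2\rho/n$. The symmetric matrices of rank at most $r$ form a set of dimension at most $rk$. Hence the image has dimension at most $2\rho k/n\le\rho/25$. The pencil is therefore $\frac6{25}$-stable.

\underline{Local points.} Over $\bbQ_p$, a nondegenerate quadratic form in at least five variables is isotropic, and its isotropic vectors are Zariski dense in its cone. So $\bbQ_p^k$ has a basis $u_1,\dots,u_k$ with $u_j^TEu_j=0$ and $u_j^TEu_l\ne0$ for $j\ne l$. Split the $n$ indices into $k$ groups of size at least five. In the $j$-th group, put $v_i=x_iu_j$, where the $x_i$ are nonzero and their squares sum to zero. Then $AA^T=0$ and $v_i^TEv_i=0$ for all $i$.

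A dependency among the differentials at this point reads $(\beta+\alpha_iE)v_i=0$ for all $i$. Since $\beta$ is symmetric, it forces $\alpha_i=\alpha_{i'}$ whenever $v_i^TEv_{i'}\ne0$. Thus $\alpha=0$, and then $\beta=0$. Lemma \ref{lemma: padic}(a) now provides a smooth zero of \eqref{eq: frame system}.
\end{proof}

\section{Rational points of $X$ for $k(G)\ge2\cdot10^5$}\label{section: large}

\begin{theorem}\label{thm: large}
Suppose $k\ge2\cdot10^5$. Then $X^\circ(\bbQ_p)\ne\emptyset$ for all $p$. If $X^\circ(\bbR)\ne\emptyset$, then $X^\circ$ satisfies weak approximation.
\end{theorem}

We use the hypothesis in two ways. First,
\begin{equation}\label{eq: rank}
\rk(x\,\id_n+x'G_h)\ge k\qquad\text{for }(x,x')\ne(0,0)\text{ and }h\in\SO(n).
\end{equation}
Second, a real orthonormal eigenbasis of $G$ contains $\min\{k,\lfloor n/2\rfloor\}\ge10^5$ disjoint pairs of vectors with different eigenvalues. We call these \emph{mixed pairs}.

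\subsection{Reflections}
Set $d=64$. A point $Y\in\St(d,n)$ defines an involution $s_Y=\id_n-2Y^TY\in\SO(n)$. Let $\calB=\SO(n)\times\Sym_d$. For $(h,T)\in\calB$, write $H=G_h$, and consider the following system in $Y\in\Mat_{d\times n}$:
\begin{equation}\label{eq: fiber}
YY^T=\id_d,\qquad YHY^T=T,\qquad (H-4Y^TYH+4Y^TTY)_{ii}=c_i\quad(i<n).
\end{equation}
Given the first two groups of equations, the third says that $hs_Y\in X$. Prescribing $T$ is what makes this condition quadratic in $Y$. The system consists of $R=d(d+1)+n-1$ quadrics in $M=dn$ variables.

Let $\calB^\circ\subseteq\calB$ be the open set where $H$ is not diagonal and $T$ has distinct eigenvalues.

\begin{lemma}\label{lemma: ranks}
Let $(h,T)\in\calB^\circ(\bbC)$. The quadratic parts of \eqref{eq: fiber} are linearly independent. If $V$ is a subspace of their span whose elements have rank at most $r$, then $\dim V\le r/10$. In particular, for real $(h,T)$ their real span is $\frac15$-stable.
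\end{lemma}
\begin{proof}
After a complex orthogonal change of the rows of $Y$, assume $T=\diag(t_1,\dots,t_d)$. A combination of the quadratic parts is given by $\beta,\beta'\in\Sym_d$ and $D=\diag(\alpha)$ with $\alpha_n=0$. As a form in the rows of $Y$, it has the $n\times n$ blocks
\[
Q_{jl}=\beta_{jl}\id_n+\beta'_{jl}H+\delta_{jl}\bigl(t_jD-\tfrac12(DH+HD)\bigr).
\]

We claim that a nontrivial combination has rank at least $63$. Otherwise, by \eqref{eq: rank}, the matrices $\beta$ and $\beta'$ are diagonal, and two of the diagonal blocks vanish. Their difference gives a relation $x\,\id_n+x'H+(t_j-t_l)D=0$. Since $H$ is not diagonal, $x'=0$. So $D$ is scalar, hence zero. Then \eqref{eq: rank} forces $\beta=\beta'=0$, which proves the claim. We may thus assume $r\ge63$.

Let $V_0\subseteq V$ be the subspace where $\beta=\beta'=0$. It contains an element with $\rk D\ge\dim V_0$. This element is block diagonal, and $Q_{jj}-Q_{ll}=(t_j-t_l)D$. Grouping the $64$ blocks in pairs gives $r\ge32\rk D$. Hence $\dim V_0\le r/32$.

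If $3r\ge k$, then $\dim V/V_0\le d(d+1)=4160\le r/15$. Suppose instead that $3r<k$. Then $\beta$ and $\beta'$ are diagonal for all elements of $V$. If moreover $\beta_{11}=\beta'_{11}=\beta_{22}=\beta'_{22}=0$, then $\beta_{jj}\id_n+\beta'_{jj}H$ is a combination of $Q_{11}$, $Q_{22}$ and $Q_{jj}$. Its rank is less than $k$, so $\beta_{jj}=\beta'_{jj}=0$. Hence $\dim V/V_0\le4\le r/15$.

In both cases $\dim V\le r/32+r/15\le r/10$. The last assertion follows because a form which vanishes on a subspace of codimension $\rho$ has rank at most $2\rho$.
\end{proof}

\subsection{The family of solutions}
As in \cite[Section 3]{BG}, we bound the dimension of a solution set by examining its equations at infinity.

\begin{lemma}\label{lemma: dimension}
For $(h,T)\in\calB^\circ(\bbC)$, the solution set of \eqref{eq: fiber} has dimension at most $M-R$.
\end{lemma}
\begin{proof}
It suffices to prove this bound for the cone $C$ defined by the quadratic parts. Let $P_r$ be the locus of forms of rank $r$ in their span. The tangent vectors to $P_r$ at a smooth point $Q$ are forms vanishing on $\ker Q$, so they have rank at most $2r$. By Lemma \ref{lemma: ranks}, $\dim P_r\le r/5$.

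Spread out over a finitely generated ring, and specialize to a finite field of odd characteristic so that the dimensions of $C$ and of all $P_r$ are preserved. Over an extension $\bbF_q$, the Gauss sum of a form of rank $r$ has modulus $q^{M-r/2}$. By orthogonality of characters,
\[
\#C(\bbF_q)\le q^{M-R}\sum_r\#P_r(\bbF_q)\,q^{-r/2}=O(q^{M-R}).
\]
The Lang--Weil estimate gives $\dim C\le M-R$.
\end{proof}

Let $\calZ$ be the variety of triples $(h,T,Y)$ which satisfy \eqref{eq: fiber} and $hs_Y\in X^\circ$. The map $(h,T,Y)\mapsto(hs_Y,Y)$ is an isomorphism $\calZ\simeq X^\circ\times\St(d,n)$, with inverse given by $h=gs_Y$ and $T=YG_gY^T$. So $\calZ$ is smooth of pure dimension $\dim\calB+M-R$.

\begin{lemma}\label{lemma: dominant}
There is a dense open subset $\calZ'\subseteq\calZ$ on which the projection to $\calB$ is smooth and $Y$ is a smooth zero of \eqref{eq: fiber}.
\end{lemma}
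\begin{proof}
Fix $g\in X^\circ(\bbC)$. If the rows of $Y$ are coordinate vectors, then $H=s_YG_gs_Y$ is not diagonal. There is also a $Y$ for which $YG_gY^T$ has distinct eigenvalues. Indeed, it is enough to find one for $G$ itself, and we may take general unit vectors in the planes of $d$ mixed pairs. Since $\St(d,n)$ is irreducible, a general $Y$ has both properties.

Thus every component of $\calZ$ meets the preimage of $\calB^\circ$. By Lemma \ref{lemma: dimension}, every component dominates $\calB$, and generic smoothness provides $\calZ'$. By Lemma \ref{lemma: smooth}, the equations \eqref{eq: fiber} have independent differentials in $(h,T,Y)$ along $\calZ$. Where the projection is smooth, their differentials in $Y$ alone are therefore independent.
\end{proof}

\subsection{Local points on the general fiber}
Split $\{1,\dots,n\}$ into two parts $I_1,I_2$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Write $H^{11},H^{12},H^{22}$ for the corresponding blocks of $H$. Choose a nonempty open subset $\calB'\subseteq\calB^\circ$, defined over $\bbQ$, on which:
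\begin{itemize}
\item $T$ is a regular value of the map $Y\mapsto YGY^T$ on $\St(d,n)$, and hence of $Y\mapsto YHY^T$;
\item the matrices $H^{12}$, $x\,\id+x'H^{11}$ and $x\,\id+x'H^{22}$ have rank at least $2000$ for all $(x,x')\ne(0,0)$.
\end{itemize}
The first condition holds generically by Sard's theorem. The second is open. To see that it can be satisfied, form the columns of $h$ from the eigenbasis of $G$ as follows. Place $2000$ mixed pairs in $I_1$ and $2000$ in $I_2$. Rotate $2000$ further pairs by $\pi/4$, and split each of them between $I_1$ and $I_2$.

\begin{proposition}\label{prop: local}
For $(h,T)\in\calB'(\bbQ)$, the system \eqref{eq: fiber} has a smooth zero over every $K=\bbQ_p$.
\end{proposition}
\begin{proof}
\underline{Step 1.} We construct a solution $Y_0$ of the first two groups of equations whose rows $y_j$ have the following property.
\begin{itemize}
\item[$(*)$] For $s=1,2$ and every $i\in I_s$, the $2d$ vectors $y_j,y_jH$ remain linearly independent when restricted to $I_s\setminus\{i\}$.
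\end{itemize}
Choose the rows in turn. The row $y_j$ must satisfy two quadratic equations, whose pencil has ranks at least $k$, and $2(j-1)\le126$ linear equations with independent linear parts. It must also avoid the closed cone of vectors $y$ such that, for some $s$, $i$ and $(x,x')\ne(0,0)$, the restriction of $y(x\,\id+x'H)$ to $I_s\setminus\{i\}$ lies in the span of the earlier restrictions. This cone has codimension at least $1999-126-1$. Lemma \ref{lemma: padic}(b) with $r=1000$, followed by Lemma \ref{lemma: padic}(a), provides $y_j$.

\underline{Step 2.} Every nontrivial combination of $\id_d$ and $T$ has rank at least $63$. By Lemma \ref{lemma: padic}(b), these two forms have a smooth common zero $z_1\in K^d$, so that $z_1$ and $Tz_1$ are independent. Applying both parts of the lemma with two linear equations, we find a common zero $z_2$ with
\[
z_1^Tz_2=0,\qquad z_1^TTz_2=1.
\]

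\underline{Step 3.} Put $Y=Y_0+z_1w_1+z_2w_2$, where $w_1,w_2\in K^n$ are unknown row vectors subject to
\begin{equation}\label{eq: w}
w_sY_0^T=w_sHY_0^T=0,\qquad w_sw_u^T=w_sHw_u^T=0\qquad(1\le s\le u\le2).
\end{equation}
Then $Y$ still satisfies the first two groups of \eqref{eq: fiber}. By Step 2, the third group becomes a system in $(w_1,w_2)$ with top-degree parts $8w_{1i}w_{2i}$, for $i<n$.

We look for a smooth common zero of these parts and of \eqref{eq: w}. Together with $w_1w_2^T$, the parts span all $n$ products $w_{1i}w_{2i}$. Near a point where $w_s$ has support exactly $I_s$ for $s=1,2$, these products have independent differentials and define the subspace $K^{I_1}\oplus K^{I_2}$. On this subspace there remain $256$ linear forms, which are independent by $(*)$, and five quadrics. By the definition of $\calB'$, every nontrivial combination of these quadrics has rank at least $2000$.

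Let $C$ be the cone where the differential of some such combination lies in the span of the $256$ linear forms and one coordinate. Its codimension is at least $2000-257-4$. Lemma \ref{lemma: padic}(b) with $r=1000$ gives a smooth zero outside $C$. By $(*)$, no coordinate lies in the span of the linear forms. Hence every coordinate has nonzero differential on the solution manifold at this zero, and we may move to a nearby smooth zero with all $n$ coordinates nonzero. This is the required point.

By Lemma \ref{lemma: padic}(a), the system formed by \eqref{eq: w} and the third group has a smooth zero. The resulting $Y$ solves \eqref{eq: fiber}. The first two groups have independent differentials at $Y$, because $T$ is a regular value. Their common kernel contains the directions tangent to \eqref{eq: w}, on which the differentials of the third group are independent. So $Y$ is a smooth zero.
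\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: large}]
Take any $(h,T)\in\calB'(\bbQ)$ and a smooth $p$-adic zero $Y$ of \eqref{eq: fiber}. By Lemma \ref{lemma: smooth}, $hs_Y\in X^\circ(\bbQ_p)$.

Now let $g_v\in X^\circ(\bbQ_v)$ be given at finitely many places, including the real one. Lift each $g_v$ to a point $(h_v,T_v,Y_v)\in\calZ(\bbQ_v)$. After a small perturbation, these points lie in $\calZ'$. By weak approximation on $\calB$, choose $(h,T)\in\calB'(\bbQ)$ close to all $(h_v,T_v)$.

By Lemma \ref{lemma: dominant} and the implicit function theorem, the system \eqref{eq: fiber} for $(h,T)$ has a smooth zero close to $Y_v$ at each of the given places. By Proposition \ref{prop: local}, it has a smooth zero at every other place. Lemma \ref{lemma: ranks} and Theorem \ref{thm: circle} give a rational zero $Y$ close to all $Y_v$. Then $g=hs_Y\in X(\bbQ)$ is close to all $g_v$, and in particular it lies in $X^\circ$.
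\end{proof}

\section{Conclusions}

The two ranges together cover the hypotheses of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $n\ge50\,k(G)$, apply Theorem \ref{thm: small}. Otherwise $n\ge10^7$ and $k(G)>n/50\ge2\cdot10^5$, so Theorem \ref{thm: large} applies. When $c$ is strictly majorized, Lemma \ref{lemma: real} shows that $X^\circ(\bbR)$ is nonempty and dense in $X(\bbR)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: frames}]
A positive definite rational form in at least four variables represents every positive rational number. Diagonalizing $S$ by congruence and choosing orthogonal rows in turn, we find $A_0\in\Mat_{k\times n}(\bbQ)$ with $A_0A_0^T=S$. The matrix $G=A_0^TA_0$ has the spectrum of $S$ padded with zeros. Thus $\lambda_5>0=\lambda_{n-4}$ and $k(G)\le k$. The real frames with frame operator $S$ and squared norms $c$ are the matrices $A_0g$ with $g\in X(\bbR)$, so Theorem \ref{thm: main} gives the first assertion.

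For unit norm tight frames, strict majorization is the inequality $j<\frac nk\min\{j,k\}$ for $0<j<n$. Those frames in which any $k$ vectors are independent form a nonempty open subset \cite{CMS}. Choose a rational one and clear denominators.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{section: sharp}

\begin{proposition}
Let $G$ be a coordinate projection of rank $k$, with $1\le k\le4$ and $n>k$. Then a dense set of the rational vectors $c$ strictly majorized by its spectrum satisfy $X(\bbQ_2)=\emptyset$.
\end{proposition}
\begin{proof}
Take $c_3,\dots,c_n$ with odd denominators and $c_1$ with denominator divisible by $8$. Such vectors are dense in the hyperplane $\sum c_i=k$. The first $k$ rows of a point of $X(\bbQ_2)$ would give vectors $v_i\in\bbQ_2^k$ with $\sum v_iv_i^T=\id_k$ and $v_i^Tv_i=c_i$.

A primitive sum of at most four squares is not divisible by $8$, so $2v_i\in\bbZ_2^k$ for $i\ge3$. Hence $(2v_{1j})^2+(2v_{2j})^2\in\bbZ_2$ for every coordinate $j$. A primitive sum of two squares is not divisible by $4$, so $2v_1\in\bbZ_2^k$. This gives $4c_1\in\bbZ_2$, a contradiction.
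\end{proof}

For $k=4$ and $n\ge8$, this example has $\lambda_4>\lambda_{n-3}$. So the number five is optimal both in Theorem \ref{thm: main} and in the first assertion of Corollary \ref{cor: frames}. Strictness is also needed. If the eigenvalues are rational and $c=\lambda$, then a rational point of $X$ is a rational orthonormal eigenbasis. There is none when a simple eigenvalue has eigenvector $(1,1,0,\dots,0)$.

\subsection{Remaining cases}
We made no attempt to optimize the constants $50$ and $10^7$, and we do not know whether Theorem \ref{thm: main} holds with no condition on $n$ beyond $\lambda_5>\lambda_{n-4}$. The obstruction above depends on the denominators of the norms. It leaves open whether rational frames are dense among the unit norm tight frames of $n$ vectors in $\bbR^3$ or $\bbR^4$ for large $n$.

\end{document}
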